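# Genus 2 curves with field of moduli ℚ whose Jacobian is isogenous to the square of a CM elliptic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unconditionally that exactly 210 genus 2 curves over $\overline{\mathbb Q}$ have field of moduli $\mathbb Q$ and Jacobian isogenous to the square of a CM elliptic curve. Exactly 114 of them have a model over $\mathbb Q$. No restriction is placed on the endomorphism ring.

## 1. Introduction

Following [KK], a genus 2 curve $C$ over $\overline{\mathbb Q}$ is *of CM product type* if its Jacobian is isogenous to the square of a CM elliptic curve. Equivalently, the Jacobian has Picard number 4. Its transcendental lattice is then a positive binary quadratic form $T$. Let $D$ be the discriminant of $T$, let $m$ be its content, and put $h=h(D)=\#\mathrm{Cl}(D)$. By [SM], $\operatorname{Jac}C\cong E_1\times E_2$, where $\operatorname{End}E_1$ and $\operatorname{End}E_2$ have discriminants $D$ and $D/m^2$.

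### Previous results

* Gélin, Howe and Ritzenthaler [GHR] treated Jacobians isomorphic to $E^2$ with $\operatorname{End}E$ maximal. Under GRH they found exactly 46 curves with field of moduli $\mathbb Q$, of which 13 have a model over $\mathbb Q$.
* Narbonne [Na] extended the enumeration by computer to all fundamental $D$. An appendix by Fité and Guitart removes GRH. Narbonne leaves two problems open: non-maximal orders, for which he reports heuristic tables in his thesis, and the existence of models over $\mathbb Q$.
* Fité, Florit and Guitart [FFG] determined which fields $\mathbb Q(\sqrt D)$ arise from at least one curve over $\mathbb Q$.
* Kani and Kır [KK] counted the curves of CM product type with a given refined Humbert invariant. They showed that only finitely many are determined by this invariant. Lorenzo García and Ritzenthaler [LR] proved that, for fundamental $D$, the curves with a given invariant are Galois conjugate.

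### New results

We settle both of Narbonne's problems in genus 2.

**Theorem 1.** *Up to isomorphism, exactly **210** curves of CM product type have field of moduli $\mathbb Q$. Exactly **114** of them have a model over $\mathbb Q$. They are distributed as follows, where $a(b)$ means that each listed value of $|D|$ has $a$ curves, $b$ of which have a model over $\mathbb Q$.*

| Case | Counts and values of $\lvert D\rvert$ | Total |
|---|---|---|
| $m=1,\ h=1$ | **1(1)**: 8, 11, 12, 16, 19, 27; **2(2)**: 28; **2(1)**: 43; **3(1)**: 67; **7(1)**: 163 | 20(11) |
| $m=1,\ h=2$ | **1(1)**: 15, 20, 32, 35, 36, 91; **2(1)**: 64, 75; **2(2)**: 51; **3(1)**: 52, 100, 115, 403; **3(2)**: 99, 187; **3(3)**: 24, 48, 60, 427; **4(1)**: 147; **4(3)**: 40, 72; **4(4)**: 112, 123; **5(1)**: 148, 235; **6(3)**: 88; **6(6)**: 267; **10(6)**: 232 | 94(62) |
| $m=1,\ h=4$ | **2(0)**: 160, 180, 195, 288, 315, 340, 555, 595, 715, 795, 928; **2(1)**: 84, 132, 228, 372, 532, 708, 1012; **2(2)**: 435, 1435; **4(0)**: 240, 280, 312, 760; **4(1)**: 120, 168, 520; **4(4)**: 408 | 72(18) |
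| $m=2$ | **1(1)**: 28, 76, 80, 144, 172, 204, 208, 268, 300, 400, 492, 588, 592, 652, 1068; **1(0)**: 112 | 16(15) |
| $m=3$ | **1(1)**: 27, 108, 243, 432, 675, 1323 | 6(6) |
| $m=4$ | **1(1)**: 64 | 1(1) |
| $m=9$ | **1(1)**: 243 | 1(1) |

Fundamental discriminants, the range covered by [Na], account for 137 of the curves. The other 73 involve non-maximal orders.

**Corollary 2.** *A curve of CM product type over $\overline{\mathbb Q}$ is determined by its refined Humbert invariant if and only if its field of moduli is $\mathbb Q$. Thus there are exactly 210 such curves.*

The proof shows that field of moduli $\mathbb Q$ is a symmetry condition on a ternary lattice. We then classify these lattices by their rotation groups and compute Mestre's conic as a Galois twist of the ternary form. No computer calculation is needed. The curves are specified by their lattices; we do not give equations.

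### Class numbers

We use the solution of the class number 1, 2 and 4 problems (Heegner, Baker, Stark, Arno; see [Ar]), the class number formula for orders, and genus theory [Co]. They give the following complete lists.

* $h=1$: $|D|=3,4,7,8,11,12,16,19,27,28,43,67,163$.
* $h=2$: $|D|=15,35,51,75,91,99,115,123,147,187,235,267,403,427$, or $|D|=4n$ with $n=5,9,13,25,37;\ 15;\ 6,10,18,22,58;\ 12,28;\ 8,16$.
* $\mathrm{Cl}(D)\cong(\mathbb Z/2)^2$: $|D|=195,315,435,483,555,595,627,715,795,1435$, or $|D|=4n$ with $n=21,33,45,57,85,93,133,177,253;\ 30,42,70,78,102,130,190;\ 60;\ 24,40,48,72,88,112,232$.

In particular, if $h\le2$ then $m$ is 1 or a prime power.

## 2. Lattices and the Galois action

A lattice $L$ carries an integer-valued quadratic form $f$, called the norm, and the bilinear form $(x,y)=f(x+y)-f(x)-f(y)$. The reflection in $x$ is $s_x(y)=y-(x,y)x/f(x)$. We write $[a,b,c]=ax^2+bxy+cy^2$ and $U=[0,1,0]$, and we use $\langle a,b,\dots\rangle$ for diagonal forms. The dihedral group $D_n$ has order $2n$.

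### 2.1 Pairs

A *pair* $(S,\theta)$ is a lattice of signature $(3,1)$ with a vector of norm $-1$. Put $N=\theta^\perp$. The isometry $\iota=-s_\theta$ fixes $\theta$ and is $-1$ on $N$. We identify
$$G=O(S,\theta)/\langle\iota\rangle$$
with a finite group of rotations of $N$.

An *axis* is a primitive $v\in N$ such that $s_v$ preserves $S$. The image of $s_v$ in $G$ is the half-turn about $v$. A *root* is a vector of norm 1 in $N$; every root is an axis. Let $\Gamma\trianglelefteq G$ be generated by the half-turns about roots, and put
$$i=[G:\Gamma].$$

A principally polarized abelian surface $(A,\theta)$ of Picard number 4 gives a pair, with $S=\mathrm{NS}(A)$ and $f(x)=-(x\cdot x)/2$. The refined Humbert invariant of [Ka] is the form $q(x)=(x,\theta)^2+4f(x)$ on $S/\mathbb Z\theta$. It determines the pair, because
$$S\cong\{(t,x)\in\mathbb Z\oplus S/\mathbb Z\theta: t\equiv q(x)\bmod 2\},\qquad f=(q(x)-t^2)/4.$$

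The surface is a Jacobian unless it is a polarized product. The latter happens exactly when $(\theta+v)/2\in S$ for some root $v$ [Ka], and we then call the pair *decomposable*. This root is the difference of the two elliptic factors, so $G$ preserves it up to sign.

For a pair $(S,\theta)$, let $X$ be the set of isomorphism classes of $(T,\gamma)$, where $T$ is an oriented positive binary lattice and $\gamma:S^\vee/S\to T^\vee/T$ is an isometry of discriminant forms. Since $\iota$ acts as $-1$ on $S^\vee/S$, the group $G$ acts on $X$.

Call $S$ *good at $p$* if $\{x\in S/pS:(x,S)\equiv0,\ f(x)\equiv0\}$ has dimension at most 1. Call it *split at $p$* if $f$ mod $p$ is a product of two independent linear forms over $\mathbb F_p$. Call it *admissible* if it is good or split at every prime.

**Lemma 3.** *The set $X$ is nonempty if and only if $S$ is admissible. In that case $D=\det S$, and $p\mid m$ exactly when $S$ is split at $p$.*

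*Proof.* If $(T,\gamma)\in X$, then $S$ and $U\oplus T$ have the same signature and discriminant form, so they lie in the same genus [Ni, §1.9]. The lattice $U\oplus T$ is good at $p\nmid m$ and split at $p\mid m$.

Conversely, let $S$ be admissible. Then $f$ mod $p$ has a zero outside the radical of the bilinear form; in the good case this follows from Chevalley–Warning. Hensel's lemma gives $S\otimes\mathbb Z_p\cong U\oplus T_p$. By Hasse–Minkowski and Witt cancellation, the $T_p$ are the completions of a positive binary lattice. ∎

**Lemma 4.** *Let $(S,\theta)$ be admissible and indecomposable. The curves with this pair correspond bijectively to $X/G$. Every point of $X$ has stabilizer $\Gamma$. Moreover $\Gamma=1$ if and only if these curves have automorphism group of order 2.*

*Proof.* Gluing $S(-1)$ to $T$ along $\gamma$ gives an even unimodular lattice of signature $(3,3)$, and the oriented plane $T$ defines a Hodge structure on it. We apply Shioda's theorems [Sh]. Every such Hodge structure is the $H^2$ of a complex torus, on which $\pm\theta$ is then a principal polarization. Also, a Hodge isometry of determinant 1 is induced, up to sign, by an isomorphism. Since $-s_\theta$ has determinant $-1$ on $H^2$, this gives the bijection. It also shows that the stabilizer of a point is the image of $\operatorname{Aut}C$.

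Identify $S$ with the Rosati-symmetric endomorphisms of $\operatorname{Jac}C$. Then $N$ consists of those of trace zero, and $x^2=f(x)$ for $x\in N$. By Torelli's theorem the roots are exactly the non-hyperelliptic involutions of $C$. Each acts on $N$ by conjugation, which is the half-turn about itself.

By Bolza's list [Ig], $\operatorname{Aut}C$ is generated by involutions unless $C$ is $y^2=x^5-1$. That curve has simple Jacobian and does not occur here. ∎

### 2.2 Galois orbits

Let $K=\mathbb Q(\sqrt D)$, let $\mathcal O$ be the order of discriminant $D$, and let $H$ be its ring class field. Put $\varepsilon=1$ if $m=1$ and $\varepsilon=2$ if $m>1$.

The set $X$ classifies curves together with an identification of their pair with $(S,\theta)$, taken up to $\iota$. Hence $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on $X$ and commutes with $G$. The action on $T$ alone is due to Schütt and Shimada [Sc, Sm]; we also keep track of $\gamma$.

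**Proposition 5.** *The group $\mathrm{Gal}(\overline{\mathbb Q}/K)$ acts on $X$ through a free action of $\mathrm{Gal}(H/K)=\mathrm{Cl}(D)$. Every Galois orbit over $\mathbb Q$ has $\varepsilon h$ elements. If $m$ is 1 or a prime power, there is only one orbit.*

*Proof.* **The action.** Put $A=\operatorname{Jac}C$ and $V=H_1(A,\mathbb Q)$. Then $T\otimes\mathbb Q$ is dual to the $K$-line $\bigwedge_K^2V$. A Galois automorphism $\sigma$ induces an isometry on étale $H^2(\cdot,\widehat{\mathbb Z}(1))$ compatible with divisor classes, so it transports $\gamma$.

Suppose $\sigma$ fixes $K$ and corresponds to the finite idèle $s$. The main theorem of complex multiplication identifies $H_1(A^\sigma,\mathbb Q)$ with $V$, $K$-linearly, so that $\sigma$ acts on adelic Tate modules as $s^{-1}$. The cyclotomic character of $\sigma$ is $(s\bar s)^{-1}$ up to a positive rational factor. After rescaling, $\sigma$ therefore acts on the transcendental part as $u=s/\bar s$. Thus
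$$(T,\gamma)^\sigma=(uT,u\gamma).\tag{1}$$
By Hilbert 90, every adelic rotation $u$ occurs. Complex conjugation exchanges $H^{2,0}$ and $H^{0,2}$, so it reverses the orientation. It sends $(T,\gamma)$ to $(rT,r\gamma)$ for any reflection $r$ of $T\otimes\mathbb Q$.

**Stabilizers.** The lattice $T$ is an invertible ideal of the order $\mathcal O'$ of discriminant $D/m^2$, and $T^\vee=T/\sqrt D$. Write $\mathcal O=\mathbb Z[\omega]$ with $\omega-\bar\omega=\sqrt D$. Scale $s_p$ by $\mathbb Q_p^\times$ so that $s_p=x+y\omega$ with $x,y\in\mathbb Z_p$ coprime. Then
$$u_p-1=y\sqrt D/\bar s_p.\tag{2}$$
So $u_p$ preserves $T_p$ and is trivial on $T_p^\vee/T_p$ exactly when $y/\bar s_p\in\mathcal O'_p$.

This condition is equivalent to $s_p\in\mathcal O_p^\times$. Indeed, if $p\mid y$ both hold, and if $p\nmid y$ both say that $s_p\bar s_p$ is a unit. The stabilizer of $(T,\gamma)$ is therefore $K^\times\widehat{\mathcal O}^\times$, which proves the first assertion.

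**Complex conjugation.** It preserves a $\mathrm{Cl}(D)$-orbit exactly when every $T_p$ has a reflection acting trivially on $T_p^\vee/T_p$. For a primitive vector $x$ whose reflection preserves a lattice $L$,
$$(s_x-1)(L^\vee/L)\text{ is generated by }x/f(x)\text{ and has order }|f(x)|.\tag{3}$$
By the local version of (3), such a reflection exists exactly when $T_p$ represents a unit, that is, when $p\nmid m$. This proves the second assertion.

**Transitivity.** All the lattices $T$ that occur lie in one genus, and $O(T_p)\to O(T_p^\vee/T_p)$ is surjective [Ni, §1.9]. So every point of $X$ is $(gT,g\gamma)$ for an adelic isometry $g$. At $p\nmid m$ we may change the sign of $\det g_p$ without changing the point. If at most one prime divides $m$, complex conjugation corrects the remaining sign, and (1) applies. ∎

Call a curve *rational* if its field of moduli is $\mathbb Q$.

**Corollary 6.** *Let $(S,\theta)$ be admissible and indecomposable.*

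1. *If it belongs to a rational curve, then $\varepsilon h$ divides $i$, and $\mathrm{Cl}(D/m^2)$ has exponent at most 2.*
2. *If $m$ is 1 or a prime power, its curves form one Galois orbit of size $\varepsilon h/i$. The pair then gives one rational curve if $i=\varepsilon h$, and none otherwise.*

*Proof.* The group $G/\Gamma$ acts freely on $X$. For a rational curve, a Galois orbit lies inside a $G$-orbit, so its stabilizer in $G/\Gamma$ acts simply transitively on it. Hence $\varepsilon h\mid i$. Also $uT\cong T$ for all $u=s/\bar s$, and $uT$ has class $[s]^2[T]$. This proves (1). Part (2) follows from Proposition 5. ∎

The number $\varepsilon h/i$ agrees with [KK, Theorem 1]. For fundamental $D$, the transitivity in (2) is the theorem of [LR].

## 3. Pairs with an axis

### 3.1 One axis

Let $v$ be an axis of norm $k$. Let $B=\{\theta,v\}^\perp$, of discriminant $\delta$, and put $L=\mathbb Z\theta\oplus\mathbb Zv\oplus B$. Since $s_\theta$ and $s_v$ preserve $S$, we have $2S\subset L$. Since $\mathbb Z\theta$, $\mathbb Zv$ and $B$ are primitive, $S$ arises from $L$ by adjoining glue vectors of one of four types.

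In the table, $z\in\{\theta,v,\theta+v\}$, the class $y\in B/2B$ is nonzero, and $y_1,y_2$ is a basis of $B$. In type 2, both $f$ and $\lambda(x)=(w,x)/2$ are regarded as linear forms on $L/2L$.

| Type | Glue | Integrality | $D$ | Good at 2 iff |
|---|---|---|---|---|
| 0 | none | | $4k\delta$ | $\delta$ odd |
| 1 | $(\theta+v)/2$ | $k\equiv1\ (4)$ | $k\delta$ | $B\not\equiv0\ (2)$ |
| 2 | $w/2$, with $w=z+y$ | $\delta$ even, $f(w)\equiv0\ (4)$ | $k\delta$ | $\lambda\ne0$ and $\lambda\neq f$ |
| 3 | $(\theta+y_1)/2,\ (v+y_2)/2$ | $f(y_1)\equiv1,\ f(y_2)\equiv-k,\ (y_1,y_2)\equiv0\ (4)$ | $k\delta/4$ | $k$ odd, or $\delta/4\equiv k+4\ (8)$ |

Type 0 is never split at 2. Type 1 is split at 2 exactly when $B\equiv0\pmod2$ and $k\equiv1\pmod8$. Type 2 is split at 2 exactly when $\lambda=f$ and $f(w)\equiv0\pmod 8$.

For types 0 and 1 these conditions follow from the orthogonal decomposition. For type 2 they follow from
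$$f(x+tw/2)\equiv f(x)+t\lambda(x)+t^2f(w)/4\pmod 2.\tag{4}$$
For type 3 write $B=[a,2b,c]$. If $k$ is odd, so is $D$. If $k$ is even, a change of variable turns $f$ mod 2 into
$$t^2+tx+\tfrac{a-1}4x^2+\left(\tfrac{c+k}4+\tfrac b2\right)y^2,$$
and the last coefficient is congruent to $(k-\delta/4)/4$.

### 3.2 Three axes

A *frame* consists of three orthogonal axes $v_a,v_b,v_c$, indexed by their norms. The lattice is good at an odd prime $p$ exactly when $p$ divides at most one of $a,b,c$. It is split at $p$ exactly when $p$ divides two of them and the third is a nonzero square mod $p$.

The glue vectors are half-sums of subsets of $\{\theta,v_a,v_b,v_c\}$. Each nonempty subset that occurs has at least two elements, and its norms sum to 0 mod 4.

A trivial glue group is inadmissible at 2. A group of order 8 would contain all two-element subsets, which is impossible since $f(\theta)=-1$. A group of order 4 has shape $\{12,34,1234\}$, $\{12,134,234\}$ or $\{12,13,23\}$. In the last two shapes, the vectors in two-element subsets have even norm. By §3.1 and (4), the possibilities are as follows.

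* **F1.** One glue vector $w/2$, and $D=-4abc$. This is good at 2 iff $w$ involves some but not all of the vectors of odd norm, counting $\theta$. It is split at 2 iff $w$ involves all of them and $8\mid f(w)$.
* **F2.** Glue $(\theta+v_a)/2$ and $(v_b+v_c)/2$, with $a\equiv1$ and $b+c\equiv0\pmod4$. This is good at 2 unless $b$ is even and $8\mid b+c$. In that case it is split iff $a\equiv1\pmod 8$.
* **F3.** Glue $(\theta+v_a+v_b)/2$ and $(v_b+v_c)/2$, with $a$ odd and $b\equiv c\equiv1-a\pmod4$. This is good at 2 iff $b\not\equiv c\pmod8$. It is split iff $b\equiv c\equiv1-a\pmod 8$.
* **F4.** Glue $(v_a+v_b)/2$ and $(v_b+v_c)/2$, with $a\equiv b\equiv c\equiv2\pmod4$. This is good at 2.

In F2–F4 we have $D=-abc$. For F2 and F3 we write the norms as $(a;b,c)$.

## 4. The 210 rational curves

The crystallographic group $G$ either contains an element of order 3 or 4, or is a four-group, or has order at most 2.

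### 4.1 A rotation of order 4

Apply §3.1 to the axis of the rotation. Then $B=c[1,0,1]$, and invariance of the glue leaves type 1, or type 2 with $y=(1,1)$. Hence $D=-4kc^2$. Admissibility requires $(k/p)=1$ for all odd $p\mid c$. There is then one lattice for each of the following conditions that holds:

* type 1: $k\equiv1\pmod4$, and $k\equiv1\pmod8$ if $c$ is even;
* $z=v$: $c$ is odd and $k\equiv2\pmod4$;
* $z=\theta+v$: $k\equiv1-2c\pmod8$.

The primes dividing $m$ are those dividing $c$, together with 2 in the last case. Only type 1 with $k=1$ is decomposable.

The reflections of $B$ preserve the glue, so $G$ is $D_4$ or $S_4$. If $G=S_4$, then $k\in\{c,2c\}$, and the conditions force $(k,c)=(2,1)$. This is the curve $y^2=x^5-x$, with $D=-8$. Assume from now on that $G=D_4$. The axes have norms $k,c,2c$.

**Case $c=1$.** Here $i=2$. Corollary 6 gives ten rational curves with $m=1$, for
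$$k=5,9,13,25,37,\ 6,10,18,22,58,$$
and one with $m=2$, for $k=7$.

**Case $c>1$.** Here $i=4$ if $k=1$, and $i=8$ otherwise. Rationality requires $2h\mid i$. By Corollary 6(2), which applies when $h\le 2$, it requires $2h=i$.

If $k=1$, then $4\mid c$ and $h=2$, so $c=4$. This gives one curve with $D=-64$. Splitting off the span of $\theta$ and $w/2$ over $\mathbb Z_2$ shows that $m=4$.

If $k>1$, we need
$$4=h(-4k)\cdot c\prod_{p\mid c}\left(1-\left(\tfrac{-4}p\right)\tfrac1p\right).$$
One possibility is $k\in\{2,3,4,7\}$ with $c\in\{3,4,5\}$, and none of these is admissible. The other is $c=2$ with $h(-4k)=2$. It gives one curve for each of $k=5,9,13,25,37$, with $m=2$.

This subsection yields **18** curves, 13 of which have roots.

### 4.2 A rotation of order 3, and none of order 4

Let $g$ be the rotation, $P\subset S$ its fixed lattice, and $B=P^\perp=c[1,1,1]$. Since $\theta\in P$, the lattice $P$ is determined by its discriminant $\Delta>0$. A generator $v$ of $P\cap N$ has norm $k=\Delta$ or $\Delta/4$, according as $\Delta$ is odd or even. The projection of $S$ to $B\otimes\mathbb Q$ lies in $(1-g)^{-1}B$, so $[S:P\oplus B]$ is 1 or 3.

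**Index 1.** Here $G=D_6$ and $D=-3\Delta c^2$, and the axes have norms $k,c,3c$. Indecomposability means $\Delta>1$. Admissibility means that $(\Delta/p)=1$ for all $p\mid c$, and that $c\equiv1\pmod3$ if $3\mid\Delta$. We have $m=3c$ if $3\mid\Delta$, and $m=c$ otherwise.

Let $c=1$. Then $i=2$, except that $i=1$ when $\Delta=4$. Corollary 6 gives eleven curves, for
$$\Delta=4,\ 9,\ 5,8,16,17,20,25,41,49,89.$$

Let $c>1$. Then $i=12$, except that $i=6$ when $\Delta=4$. We have $h=h(-3\Delta)\psi(c)$, where $\psi(c)=c\prod_{p\mid c}\left(1-\left(\frac{-3}p\right)\frac1p\right)$. This factor is 3 for $c=2,3$, is 6 for $c=4,5,7$, and is larger otherwise. The condition $2h\mid i$ and admissibility leave four cases:

* $\Delta=4$ and $c=3$;
* $\Delta=17,25,41,49,89$ and $c=2$;
* $\Delta=16,25,49$ and $c=3$;
* $\Delta=9$ and $c=4,7$.

The first three give nine rational curves by Corollary 6(2).

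In the last case $i=2h$, so rationality would make a $G$-orbit equal to a Galois orbit. By the proof of Proposition 5, every element of $G$ would then act on $T^\vee/T$ through an adelic isometry with the same determinant at all primes. Its determinant on the $m$-torsion $\frac1mT/T$ would be $\pm1$ mod $3c$. But the reflection in a minimal vector of $B$ has determinant 1 mod 3, by (3), and determinant $-1$ mod $c$. So this case gives no rational curve.

**Index 3.** The glue vector is $e=(v+y)/3$ with $f(y)=3c$. Integrality means $\Delta=3n$ with $n\equiv-c\pmod3$. The pair is determined by $(n,c)$, and $D=-nc^2$. Here $G=D_3$, and the axes are the minimal vectors of $B$. On the basis $e,ge,g^2e$, the form on $N$ is
$$f(e)(x_1+x_2+x_3)^2-c(x_1x_2+x_1x_3+x_2x_3),\qquad f(e)=(k+3c)/9.$$
So admissibility means that $(\Delta/p)=1$ for all $p\mid c$ other than 3, and that $f(e)\equiv1\pmod3$ if $3\mid c$. In that case $m=c$.

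If $c=1$, then $i=1$, and $h=1$ gives $n=8$ or $11$. The first is the $S_4$ case, so only $D=-11$ is new.

If $c>1$, then $i=6$, and Corollary 6 forces $h=3$ and $h(-n)=1$. The class number formula and the congruence $n\equiv-c\pmod 3$ leave
$$(n,c)=(19,2),(43,2),(67,2),(163,2),\quad(12,3),(27,3),(3,6),(3,9).$$
The first four are admissible. For the last four $f(e)=2,10,3,4$, so only $(27,3)$ and $(3,9)$ are admissible. These six pairs give rational curves.

This subsection yields $11+9+1+6=\mathbf{27}$ curves, 13 of which have roots.

### 4.3 The four-group

If $G$ is a four-group, the frame is unique. We have $i=4,2,1$ according as $0,1,2$ of its norms equal 1. Three norms equal to 1 occur only for a decomposable pair. By Corollary 6, rationality is equivalent to $i=\varepsilon h$.

**Case $m=1$.** Factor the odd part of $|D|$ as $a_1a_2a_3$ with pairwise coprime factors. By §3.2, the frames that are good at every prime are the following. For even $D$ we write $D=-4n$.

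* $D$ odd: F2 with norms $(a_1;a_2,a_3)$ and $a_1\equiv1\pmod 4$.
* $n$ odd: F1 with norms $(a_1,a_2,a_3)$, where $w$ is a sum of two vectors whose norms are opposite mod 4. If $n\equiv1\pmod4$, there is also one frame with norms $(a_1;2a_2,2a_3)$.
* $n\equiv2\pmod4$: three frames F1 with norms $(a_1,a_2,2a_3)$, one for each choice of two vectors of odd norm. There is also F4 with norms $(2a_1,2a_2,2a_3)$.
* $2^j\,\|\,n$ with $j\ge2$: F1 with norms $(a_1,a_2,2^ja_3)$, where $w$ involves two vectors whose norms are odd and opposite mod 4, with or without the vector of even norm. If $j\ge3$ and $a_1\equiv1\pmod4$, there are also F2 and F3 with norms $(a_1;4a_2,2^ja_3)$.

We discard the decomposable frames, which are those with $(\theta+v_1)/2\in S$. We also discard those with a larger group $G$. By §§4.1–4.2, where $m=1$ forces $c=1$, these either have two interchangeable axes of norm 1 or 2, or have $(v_1+v_3)/2\in S$.

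Imposing $i=h$ on the remaining frames, for the discriminants listed in §1, gives the next table. Here $p,q,r$ are powers of distinct odd primes. For odd $D$ we take $p\equiv q\equiv1$ and $r\equiv3\pmod4$.

| $h$ | $\lvert D\rvert$ | Frames | Number |
|---|---|---|---|
| 1 | 16 | $(1,1,4)$, $w=\theta+v_1+v_4$ | 1 |
| 1 | 28 | $(1,1,7)$, $w=v_1+v_7$ | 1 |
| 2 | $pr$, $r\neq3$ | $(p;1,r)$ | 8 |
| 2 | 60 | $(1,3,5)$, $w=\theta+v_5$ or $v_3+v_5$ | 2 |
| 2 | $8p$, $p=3,5,9,11,29$ | $(1,p,2)$, $w\notin\{\theta+v_1,v_1+v_3\}$ | $1+4\cdot2$ |
| 2 | $16p$, $p=3,7$ | $(1,p,4)$, $w\notin\{\theta+v_1,v_1+v_3\}$ | $2+3$ |
| 2 | 32, 64 | F3 with $(1;4,8)$, $(1;4,16)$ | 2 |
| 4 | $pqr$ | $(p;q,r)$, $(q;p,r)$ | $8\cdot2$ |
| 4 | $4pq$ | $(p;2,2q)$, $(q;2,2p)$ | $9\cdot2$ |
| 4 | $8pq$ | $(2,p,q)$ three times, $(2,2p,2q)$ | $7\cdot4$ |
| 4 | 240 | $(3,5,4)$ four times | 4 |
| 4 | $32p$, $p=5,9,29$ | $(p;4,8)$ twice | $3\cdot2$ |

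For $|D|=96,192,352,448,483,627$, every frame has a norm equal to 1, so these values contribute nothing. The table contains 28 curves with roots and 72 without.

**Case $m>1$.** Either $h=1$ and exactly one norm is 1, or $h=2$ and no norm is 1.

Suppose an odd prime $p$ divides $m$. For $D=-27$ the only indecomposable candidate is $(9;1,3)$, which has $G=D_6$. For $|D|=36,72,75,99,100,147$ the candidate norms are
$$(3,6,2),\ (3,3,2),\ (6,6,2),\ (5,5,3),\ (3,3,11),\ (5,10,2),\ (7,7,3).$$
In each triple the last norm is a nonresidue mod $p$, so none is admissible.

Suppose $m$ is even, so that $|D|\in\{12,16,28,32,48,60,64,112\}$. Type F2 forces $a=1$ and is decomposable. Type F3 allows only $(1;8,8)$, $(7;2,2)$ and $(15;2,2)$, all of which have $G=D_4$. For F1 the candidate norms are $(2,2,t)$ with $t=1,2,3,4,7$. The only indecomposable one that is split at 2 is
$$(2,2,7),\qquad w=\theta+v_7+v_2,\qquad D=-112,\quad m=2.\tag{5}$$
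Its two axes of norm 2 are not interchangeable, so $G$ is a four-group and the curve is rational.

This subsection yields **101** curves, 28 of which have roots.

### 4.4 Groups of order at most 2

Call a datum $(k,B,\text{glue})$ from §3.1 *symmetric* if some reflection of $B$ preserves the glue. This holds if $B$ is diagonal, if $B=[2,2,2]$, or if $B$ is ambiguous and the type is 0 or 1.

An asymmetric datum gives a half-turn whose centralizer has order 2. Then $G$ has order 2 or is $D_3$. If $m=1$, the second possibility requires $k=1$ and $D\equiv1\pmod3$, by §4.2. Outside that case, pairs with $m=1$ and $|G|=2$ correspond to asymmetric data up to $\mathrm{GL}_2(\mathbb Z)$-equivalence.

**Class number 1, fundamental $D$.** Every curve is rational. For $|D|=3,4,7,8,11,19,43,67,163$, Hayashida's formula gives $0,0,0,1,1,1,2,3,7$ curves ([Ha]; see [GHR, Table 2]). Those with $|D|=8,11$ were counted above, and 13 remain.

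For each of the last four discriminants, a root gives a datum of type 3 with $\delta=4D$ and unique glue. Here $h(4D)=3$. The principal form gives a decomposable pair, so exactly one curve has a root.

**Class number 1, $|D|=12,16,27,28$.** We claim that every admissible pair has a root.

The form $q$ has an integral Gram matrix of determinant $4|D|\le112$, and its values are 0 or 1 mod 4. If there is no root, its minimum is at least 5. The diagonal entries of a reduced ternary form have product at most twice the determinant, so the diagonal is $(5,5,5)$ or $(5,5,8)$. Each off-diagonal entry has absolute value at most 2, and is congruent mod 2 to the product of the two corresponding diagonal entries.

The diagonal $(5,5,8)$ then gives determinant at least 144. So, with $\ell=x+y+z$, the form $q$ is
$$\ell^2+4(x^2+y^2+z^2)\quad\text{or}\quad6(x^2+y^2+z^2)-\ell^2.$$
In the first case $f\equiv t^2+t\ell+\ell^2\pmod2$. In the second $f\equiv-t^2-\ell^2\pmod3$, in suitable coordinates. Both are inadmissible, which proves the claim.

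Thus $|G|=2$, $k=1$ and $i=1$, so $m=1$. There are two asymmetric data:

* $D=-27$: type 3 with $B=[4,2,7]$;
* $D=-28$: type 2 with $B=[2,2,4]$, $f(y)=4$ and $z=\theta+v$.

Class number 1 therefore contributes **15** further curves, 6 of which have roots.

**Class number 2.** Now $|G|=2$, $m=1$ and $k>1$. Goodness at odd primes means that $k$ and $\delta$ share no odd prime and that the content of $B$ is a power of 2.

First let $D=-pr$ be odd, with $p\equiv1$ and $r\equiv3\pmod4$. The type is 1 or 3, and $k\in\{p,r,pr\}$. The case $k=pr$ has $\delta=-4$ and is symmetric.

**(a)** Let $k=p$. Every primitive form of discriminant $-r$ or $-4r$ has exactly one glue, and each of these discriminants has one ambiguous class. The number of asymmetric data is $(h(-r)+h(-4r))/2-1$. For $r=3,7,11,23,31,47$ this is $0,0,1,2,2,4$. We obtain $1,2,1,4,2$ curves for $|D|=99,115,187,235,403$.

**(b)** Let $k=r$. The type is 3 and $\delta=-4p$. The odd values of $B$ must be 1 mod 4. This selects the principal genus if $p$ is prime, and all primitive classes if $p$ is a square.

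Each such $B$ has two glues. The form $[1,0,p]$ contributes nothing. The form $[2,2,(p+1)/2]$ contributes one datum when it is allowed. Each pair of inverse non-ambiguous classes contributes two. So the count is the number of allowed classes minus 1.

For $p=5,9,13,17,25,41,49,61,89$ we have $h(-4p)=2,2,2,4,2,8,4,6,12$. We obtain $1,1,1,3,3,1,5,2$ curves for $|D|=51,75,99,123,147,187,267,427$.

Now let $D$ be even. Type 0 has $\delta\in\{-3,-7,-11\}$ and is symmetric.

In the other types, odd $k$ gives $|\delta|\in\{4,8,12,16,20\}$. The only candidate for an asymmetric datum is $B=[2,2,3]$ with $k=3$ and $f(y)\equiv3\pmod 4$. It fails because no $z$ has $f(z)\equiv1\pmod 4$. So $k$ is even and the type is 2 or 3.

Type 2 requires $8\mid D$ and gives two cases.

**(c)** Let $D=-8p$. The value $k=2p$ is symmetric, so $k=2$ and $\delta=-4p$. Each $y$ with $4\nmid f(y)$ determines $z$, and the resulting lattice is good at 2. The asymmetric data are counted below.

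| $p$ | 5 | 9 | 11 | 11 | 29 | 29 | 29 |
|---|---|---|---|---|---|---|---|
| $B$ | $[2,2,3]$ | $[2,2,5]$ | $[2,2,6]$ | $[3,2,4]$ | $[2,2,15]$ | $[3,2,10]$ | $[5,2,6]$ |
| Number | 1 | 1 | 1 | 2 | 1 | 3 | 3 |

**(d)** Let $|D|\in\{32,48,64,112\}$. The candidates are $[3,2,3]$ and $[3,2,5]$ with $k=2$, and $[2,2,4]$ with $k=4$. For the first two, $\lambda=f$ if $f(y)$ is odd and $\lambda=0$ otherwise, so they are not good at 2. The third gives one curve, with $D=-112$, $z=v$ and $f(y)=4$.

Type 3 requires $D\equiv12\pmod{16}$ or $32\mid D$ and gives two more cases.

**(e)** Let $D=-4n$ with $n=5,9,13,25,37$. The value $k=2n$ is symmetric, so $k=2$ and $\delta=-8n$. The glue is unique, and there are two ambiguous classes. Since $h(-8n)=2,2,6,6,10$, we obtain $0,0,2,2,4$ curves.

**(f)** Let $|D|\in\{32,64\}$. Then $|\delta|\in\{16,32,64\}$. The only non-diagonal form with a value 1 mod 4 is $[4,4,5]$. It gives one curve, with $D=-64$ and $k=4$.

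Cases (a)–(f) give $10+17+12+1+8+1=\mathbf{49}$ curves, none with roots.

### 4.5 The total

There are $18+27+101+15+49=210$ rational curves, and $13+13+28+6=60$ of them have roots. Sorting them by $(D,m)$ gives the first counts in Theorem 1.

In every case $m$ is 1 or a prime power, so Corollary 6(2) shows that each curve is determined by its pair. Conversely, conjugate curves have isomorphic pairs, so a curve determined by its pair is rational. This proves Corollary 2.

## 5. Models over ℚ

A genus 2 curve with more than two automorphisms has a model over its field of moduli [CQ]. This settles the 60 curves with roots.

Let $C$ be one of the other 150. The isomorphisms $C^\sigma\cong C$ are unique up to the hyperelliptic involution, so they define a homomorphism $\rho:\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to G$. Up to inversion, $\rho(\sigma)$ is the element of $G$ that moves a chosen point of $X$ as $\sigma$ does. If $m>1$, it identifies $\mathrm{Gal}(H/\mathbb Q)$ with $G$.

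**Proposition 7.** *The curve $C$ has a model over $\mathbb Q$ if and only if the twist by $\rho$ of the conic $f|_N=0$ has a rational point.*

*Proof.* The isomorphisms $C^\sigma\cong C$ descend $C/\pm1$ to a conic over $\mathbb Q$. By Mestre [Me], $C$ has a model over $\mathbb Q$ exactly when this conic has a rational point.

Put $A=\operatorname{Jac}C$. The canonical map identifies $C/\pm1$ with $\mathbb P(\operatorname{Lie}A)$. The space $N\otimes\mathbb R$ consists of the traceless Hermitian operators on $\operatorname{Lie}A_{\mathbb C}$. Hence $N\otimes\overline{\mathbb Q}=\mathfrak{sl}(\operatorname{Lie}A)$, with $f=-\det$. Sending a nonzero nilpotent operator to its kernel identifies the conic $f|_N=0$ with $\mathbb P(\operatorname{Lie}A)$. These identifications commute with isomorphisms and with Galois conjugation. ∎

For trivial $\rho$, compare Rodriguez-Villegas [RV].

Suppose $\rho$ acts on orthogonal vectors of norms $a,b,c$ through the characters of $\mathbb Q(\sqrt{d_a})$, $\mathbb Q(\sqrt{d_b})$, $\mathbb Q(\sqrt{d_c})$. Then the twisted conic is
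$$\langle ad_a,\ bd_b,\ cd_c\rangle.\tag{6}$$
The next lemma identifies these characters.

**Lemma 8.** *Suppose $m=1$ and $\mathrm{Cl}(D)$ has exponent at most 2. The half-turn about an axis of norm $k$ acts on $X$ as the class of a primitive invertible ideal $\mathfrak a=\bar{\mathfrak a}$ of norm $k$. Complex conjugation acts as the class of $T$.*

*Proof.* By the proof of Proposition 5, the reflection in the axis acts on $T^\vee/T$ as a unit $u=s/\bar s$, with each $s_p$ primitive in $\mathcal O_p$. The ideal $\mathfrak a=s\widehat{\mathcal O}$ satisfies $\mathfrak a=\bar{\mathfrak a}$. By (2), the image of $u-1$ on $T^\vee/T$ has order equal to the norm of $\mathfrak a$. By (3), this order is $k$. Now apply (1).

For the second assertion, represent $T$ by an ideal $s\widehat{\mathcal O}$ stable under the conjugation $r$ of $K$. Locally $-(s/\bar s)r$ is the reflection in $s$, which has unit norm in $T$. So $r$ acts on $T^\vee/T$ as $-\bar s/s$, and (1) applies again. ∎

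In particular, if $m=1$ and $T$ is principal, the conic is definite and there is no model over $\mathbb R$, as in [GHR]. This excludes the nine curves with $h=1$ and no roots.

The class of $T$ is determined by its genus, which we read off from $S$ by two rules.

* Let $\ell\mid D$ be an odd prime with $\ell\nmid m$. If $N\equiv\langle\alpha,\beta,0\rangle\pmod\ell$, then $\chi_\ell(T)=(\alpha\beta/\ell)$. This follows by comparing $S$ with $U\oplus T$ mod $\ell$.
* If $x\in S\cap2S^\vee$ has norm 3 mod 4, then $T$ represents a number that is 3 mod 4. This follows by applying $\gamma$ to $x/2$.

### 5.1 The 72 curves with $m=1$ and $h=4$

The first rule shows that $T$ is principal for the norms
$$(5,17,7),\ (5,53,3),\ (11,2,6),\ (3,2,38),\ (59,2,6),\ (5,2,18),$$
$$(2,3,5),\ (2,5,13),\ (2,6,26),\ (2,10,38).$$
These account for 16 curves, none with a model over $\mathbb Q$.

For the other 56, the three axes correspond to the three nontrivial ideal classes. The genus character that is trivial on the class of $v_a$ determines $d_a$ up to squares and multiplication by $D$. By Lemma 8, $d_a>0$ exactly when that class is the class of $T$. This determines $d_a$.

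The second rule is needed only in the last three rows below. For $(3,5,4)$, apply it to the vector of odd norm not involved in $w$. For $(p,4,8)$, apply it to $(v_4+v_8)/2$. In that case the class of $v_8$ is the product of the other two classes.

The last column gives a prime at which the conic has no local point.

| Norms | Curves | $(d_a,d_b,d_c)$ | Conic, up to scaling | Obstruction |
|---|---|---|---|---|
| $(p,q,r)=(5,29,3),(5,41,7)$ | 4 | $(-pr,-qr,pq)$ | $\langle1,1,-pq\rangle$ | none |
| $(p,q,r)=(13,5,3),(37,5,3),(5,13,11)$ | 6 | $(-r,q,-qr)$ | $\langle-pr,1,-q\rangle$ | $p$ |
| $(5,7,9)$ | 2 | $(21,-3,-7)$ | $\langle15,-3,-1\rangle$ | 5 |
| $(p,2,2q)$; $(p,q)=(7,3),(31,3),(7,19),(23,11)$ | 4 | $(-q,-p,pq)$ | $\langle-q,-2,2\rangle$ | none |
| $(p,2,2q)$; $(p,q)=(3,7),(3,31),(19,7),(11,23)$ | 4 | $(q,-q,-1)$ | $\langle p,-2,-2\rangle$ | $p$ |
| $(p,2,2q)$; $(p,q)=(3,11),(19,3),(3,59)$ | 3 | $(-q,pq,-p)$ | $\langle-1,2,-2\rangle$ | none |
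| $(5,2,34)$ | 1 | $(85,-5,-17)$ | $\langle17,-10,-2\rangle$ | 17 |
| $(17,2,10)$ | 1 | $(-1,-5,5)$ | $\langle-17,-10,2\rangle$ | 17 |
| $(9,2,10)$ | 1 | $(-1,3,-3)$ | $\langle-1,6,-30\rangle$ | 3 |
| $(2,6,10)$ | 1 | $(2,-6,-3)$ | $\langle1,-1,-30\rangle$ | none |
| $(2,3,7)$ | 3 | $(-7,21,-3)$ | $\langle-2,1,-3\rangle$ | 3 |
| $(2,6,14)$ | 1 | $(-7,14,-2)$ | $\langle-2,3,-1\rangle$ | none |
| $(2,5,7)$ | 3 | $(-7,5,-35)$ | $\langle-14,1,-5\rangle$ | 7 |
| $(2,10,14)$ | 1 | $(-7,2,-14)$ | $\langle-14,5,-1\rangle$ | 7 |
| $(2,3,13)$ | 3 | $(2,-6,-3)$ | $\langle1,-2,-39\rangle$ | 3 |
| $(2,3,17)$ | 3 | $(-6,34,-51)$ | $\langle-1,34,-1\rangle$ | none |
| $(2,6,34)$ | 1 | $(-6,2,-3)$ | $\langle-1,1,-34\rangle$ | none |
| $(2,10,26)$ | 1 | $(65,-10,-26)$ | $\langle130,-1,-1\rangle$ | none |
| $(2,5,19)$ | 3 | $(2,-19,-38)$ | $\langle1,-95,-2\rangle$ | 5 |
| $(3,5,4)$ | 4 | $(3,-1,-3)$ | $\langle1,-5,-3\rangle$ | 3 |
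| $(p,4,8)$; $p=5,29$ | 4 | $(-1,-2,2)$ | $\langle-p,-2,1\rangle$ | $p$ |
| $(9,4,8)$ | 2 | $(-1,-3,3)$ | $\langle-1,-3,6\rangle$ | 3 |

The conics marked "none" have evident points; note that 34, 130, 145 and 205 are sums of two squares. So exactly **18** of the 72 curves have a model over $\mathbb Q$.

### 5.2 The 49 curves with $m=1$ and $h=2$

Only nonprincipal $T$ can give a model. In that case $\rho$ cuts out the imaginary quadratic subfield $\mathbb Q(\sqrt d)\ne K$ of $H$, and the conic is $\langle kd\rangle\oplus B$. We follow cases (a)–(f) of §4.4.

**(a)** If $p$ is prime, then $d=-r$ and the conic is $\langle-pr,1,r\rangle$. It is obstructed at $p$, because $(r/p)=-1$ in each case. For $D=-99$ we have $\chi_3(T)=-1$ and $d=-3$. The conic $\langle-3\rangle\oplus[3,2,4]$ has a point, which gives **1** curve.

**(b)** If $p$ is prime, then $\chi_r(T)=(p/r)=-1$ and $d=-r$. The conic is $\langle-1,1,p\rangle$, which gives **12** curves. If $p=\ell^2$, then $\chi_\ell(T)=-\chi_\ell(B)$. So $T$ is principal except for $D=-147$ with $B=[2,2,25]$. There $d=-7$, and $\langle-21,1,1\rangle$ is obstructed at 3.

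**(c)** At the odd prime $\ell\mid D$ we have $\chi_\ell(T)=-\chi_\ell(B)$. So $T$ is nonprincipal only for $B=[3,2,4]$ and $B=[5,2,6]$. The first has $d=-11$, and $\langle-22,1,11\rangle$ is obstructed at 11. The second has $d=-2$ and $B(1,-1)=9$, so its conic has a point. This gives **3** curves.

**(d)** The second rule, applied to $\theta$, shows that $T=[4,0,7]$. Here $d=-1$, and $\langle-4\rangle\oplus[2,2,4]$ has a point. This gives **1** curve.

**(e)** Again $\chi_\ell(T)=-\chi_\ell(B)$, so nonprincipal $T$ requires $B$ to lie in the principal genus. For $n=13,37$ we have $d=-1$, and $\langle-2,1,2n\rangle$ is obstructed at $n$. For $n=25$ we have $d=-5$, and $\langle-10,1,2\rangle$ is obstructed at 5.

**(f)** Take $f(y_1)=5$, $f(y_2)=4$ and $(y_1,y_2)=4$, and let $e_1,e_2$ be the two glue vectors. The vector $x=\theta+e_1-e_2$ is isotropic and satisfies $(x,S)=\mathbb Z$. It is orthogonal to $e_1$, which has norm 1. So $S$ is the sum of $U$ and the principal form, and $T$ is principal.

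Exactly **17** of these 49 curves have a model over $\mathbb Q$.

### 5.3 The 20 curves with $m>1$ and no roots

**The curve (5).** Here $H=\mathbb Q(\sqrt{-1},\sqrt7)$. By (3), $s_{v_7}$ is trivial on the 2-part of the discriminant group. It is therefore induced by an adelic rotation, and it corresponds to the nontrivial element of $\mathrm{Gal}(H/K)$. Thus $d_7=-7$, and (6) is $\langle-2,14,-1\rangle$. This conic is obstructed at 7.

For the other 19 curves, $G$ is $D_3$, $D_6$ or $D_4$, and $\mathrm{Gal}(H/K)$ is the group of rotations about $v$. So $v$ is twisted by $D$. We use Springer's theorem that a conic with a point over an extension of odd degree has a rational point.

**$G=D_3$ (six curves).** Over the cubic field fixed by a half-turn, (6) becomes $\langle c,3cD,-3\rangle$. For $D=-243$ and $c=3,9$, this contains a hyperbolic plane. For $c=2$ it is $2x^2=3y^2+6nz^2$. With $z=1$, this has the solutions $(x,y)=(9,4),(15,8),(15,4),(45,32)$ for $n=19,43,67,163$.

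**$G=D_6$ (eight curves).** Over the cubic field fixed by a four-group containing complex conjugation, the conic is $\langle-3,\ cd,\ 3cdD\rangle$. Here $\mathbb Q(\sqrt d)$ and $\mathbb Q(\sqrt{dD})$ are the quadratic subfields of $H$ other than $K$. If $\Delta$ is a square, the last two terms form a hyperbolic plane.

Otherwise $c=2$ and $\Delta\in\{17,41,89\}$. The first rule gives $\chi_\Delta(T)=(3/\Delta)=-1$, so $T=2[3,3,(\Delta+3)/4]$. The reflections of $T$ are in vectors of norms 6 and $2\Delta$. By (3), complex conjugation is the half-turn about an axis of norm 6. Hence $dD>0$ and $d=-3$. The conic is $x^2+2y^2=2\Delta z^2$, which has a point because $\Delta$ is a prime congruent to 1 mod 8.

**$G=D_4$ (five curves).** Here $D=-16k$. The twisted form is $\langle-1\rangle\oplus B'$, where $B'$ has determinant $-k$ modulo squares. For $k=9,25$ the plane $B'$ is hyperbolic.

Let $k=p\in\{5,13,37\}$. The conic has real points and has good reduction outside $2p$. By Hilbert reciprocity it suffices to find a point over $\mathbb Q_p$.

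Since $\chi_p(T)=1$ and $(2/p)=-1$, we have $T=2[2,2,(p+1)/2]$. Its reflections are in vectors of norms 4 and $4p$. By (3), complex conjugation lies in the four-group of the frame $(p,4,4)$. That group therefore fixes $\mathbb Q(\sqrt p)$, and the four-group $W$ of the frame $(p,2,2)$ fixes $\mathbb Q(\sqrt{-1})$.

The prime $p$ splits in $\mathbb Q(\sqrt{-1})$ and ramifies in $K$. The prime of $\mathcal O$ above it has the nonprincipal class $[4,0,p]$. So the decomposition group at $p$ is $W$. Over $\mathbb Q_p$ the conic is thus $\langle-1,2u,2uD\rangle$, with $u$ a nonsquare unit. Since $2u$ is a square, it has a point.

All **19** of these curves therefore have models over $\mathbb Q$.

In total, $60+18+17+19=114$ curves have a model over $\mathbb Q$. Sorting them by $(D,m)$ completes the proof of Theorem 1. ∎

**Comparison with earlier work.** Restricting to fundamental $D$ and principal $T$ recovers the 46 curves and 13 models of [GHR], discriminant by discriminant. The thirteen fundamental discriminants of class number 4 for which we find a model over $\mathbb Q$ are exactly those of [FFG, Theorem 1.2].
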